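\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{mques}{Motivating Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{Non-loose Cantor Sets in Contact 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed contact $3$-manifold contains a Cantor set of finite
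length whose complement is universally tight. The complement is in fact a
quotient of the standard contact $\R^3$. In particular, every closed overtwisted
$3$-manifold contains a zero-dimensional compact set that meets all of its
overtwisted disks.

We also show that such a set cannot be much smaller or simpler: it must be wild,
and its length has a positive lower bound. The construction rests on a local move
that severs an edge of a Legendrian graph while keeping the complement
universally tight.
\end{abstract}

\maketitle

\section{Introduction}

One overtwisted disk is enough to make a contact structure on a closed
$3$-manifold flexible \cite{Eliashberg89}, so any rigidity in an overtwisted
manifold has to come from objects that meet all such disks. We call a compact
subset of an overtwisted manifold \emph{non-loose} if its complement is tight,
and \emph{loose} otherwise. Non-loose knots and links have been studied
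extensively \cite{Dymara01,EliashbergFraser09,Etnyre13,EtnyreVelaVick10}, while
finite sets are always loose. This leaves open how much must be removed from a
contact manifold to make it tight.

\begin{mques}
Let $(M,\xi)$ be a closed overtwisted contact $3$-manifold.
\begin{enumerate}
\item \emph{Dimension:} Must a non-loose compact set have topological dimension
at least one?
\item \emph{Size:} If not, how small can a zero-dimensional non-loose set be in
Hausdorff measure, and can it be tamely embedded?
\item \emph{Complement:} Can the complement of such a set be universally tight?
\end{enumerate}
\end{mques}

\noindent
{\bf History:} Non-loose Legendrian knots in $S^3$ were constructed by Dymara
\cite{Dymara01}, and Eliashberg and Fraser classified the non-loose unknots up to
contactomorphism \cite{EliashbergFraser09}. The closest earlier result to ours
concerns open books. Every closed contact $3$-manifold is supported by an open
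book \cite{Giroux02}, and the complement of the binding is universally tight; see
Etnyre and Vela-Vick \cite{EtnyreVelaVick10}. So a link always suffices. To our
knowledge no zero-dimensional example was known in any overtwisted manifold. We
have not seen the questions above posed in print, and we do not claim that they
are long-standing.

Outside contact geometry, wild Cantor sets are known to behave like sets of
higher dimension. Antoine's necklace meets every disk spanning a certain curve
\cite{Antoine21}. J\"oricke found a wild Cantor set in the unit sphere of
$\mathbb{C}^2$ whose polynomial hull contains a large ball \cite{Joricke04}, and
Souto and Stover found a Cantor set in $S^3$ with hyperbolic complement
\cite{SoutoStover13}.

\medskip
\noindent
{\bf New results:} We answer all three questions for every closed overtwisted
$3$-manifold.
\begin{enumerate}
\item There is always a non-loose Cantor set.
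\item It can be chosen to have finite length. Its length cannot be zero, and it
cannot be tame.
\item Its complement can be chosen to be covered by $(\R^3,\xi_\std)$. This part
also applies to tight structures, including virtually overtwisted ones.
\end{enumerate}

Throughout, $(M,\xi)$ is a closed, connected, co-oriented contact $3$-manifold
with a fixed Riemannian metric. The \emph{length} of a set is its one-dimensional
Hausdorff measure $\HH$.

\subsection{Cantor sets with tight complement}

Our main result is the following.

\begin{theorem}[Existence of Non-loose Cantor Sets]\label{main}
Every closed contact $3$-manifold $(M,\xi)$ contains a Cantor set $C$ with
$\HH(C)<\infty$ such that the universal cover of $(M\setminus C,\xi)$ is
contactomorphic to $(\R^3,\xi_\std)$. In particular $M\setminus C$ is universally
tight, and $C$ meets every overtwisted disk in $M$.
\end{theorem}

Call a Legendrian graph \emph{admissible} if its complement is irreducible and
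universally tight. Admissible graphs always exist, by Lemma~\ref{binding}, so
Theorem~\ref{main} is a consequence of a more precise statement.

\begin{theorem}[Approximation by Cantor Sets]\label{approx}
Let $G\subset (M,\xi)$ be an admissible Legendrian graph and let $\epsilon>0$.
There is a Cantor set $C\subset M$ such that
\begin{enumerate}
\item the Hausdorff distance between $C$ and $G$ is less than $\epsilon$,
\item $\HH(C)<\length(G)+\epsilon$, and
\item the universal cover of $(M\setminus C,\xi)$ is contactomorphic to
$(\R^3,\xi_\std)$.
\end{enumerate}
\end{theorem}

On the sphere, a single Cantor set serves all contact structures.

\begin{corollary}\label{sphere}
There is a Cantor set $C\subset S^3$ such that every contact structure on $S^3$
is isotopic to one that is tight on $S^3\setminus C$.
\end{corollary}

\begin{remark}
Being non-loose is not a topological property of the Cantor set. In an
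overtwisted $S^3$, a smooth isotopy carries any Cantor set into a small ball
disjoint from an overtwisted disk.
\end{remark}

\subsection{Sets that are always loose}

The next theorem shows that the wildness and the positive length of our examples
are unavoidable.

\begin{theorem}[Restrictions on Non-loose Sets]\label{loose}
Suppose $(M,\xi)$ is overtwisted.
\begin{enumerate}
\item There is a constant $c>0$, depending on $\xi$ and the metric, such that
every compact set $C\subset M$ with $\HH(C)<c$ is loose.
\item Every tame Cantor set in $M$ is loose.
\end{enumerate}
\end{theorem}

\subsection{The clasp move}

Theorem~\ref{approx} is proved by repeating one local operation. We delete a
short arc from an edge of a Legendrian graph and attach a small Legendrian circle
to each of the two new ends, so that the two circles form a Hopf link. We call
this a \emph{clasp move}. With the circles specified in Section~\ref{sec:clasp},
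the move preserves admissibility and adds as little length as we wish; see
Proposition~\ref{clasp}.

Topologically, many clasp moves turn an edge into a chain of eyebolts, a device
familiar from Bing's work on wild surfaces \cite{Bing61a}. The two circles bound
a Hopf band, and the way this band is attached is modeled on the positive
stabilization of an open book \cite{Giroux02}. Tightness is controlled by the
gluing theorem of Colin \cite{Colin99} and Honda, Kazez and Mati\'c \cite{HKM02}.

Our methods leave some natural problems unsolved.

\begin{question}
Is every non-loose Legendrian knot a Hausdorff limit of non-loose Cantor sets?
\end{question}

The gluing theorem requires universal tightness, so our proof says nothing when
the knot complement is virtually overtwisted.

\begin{question}
Can a Cantor set in an overtwisted manifold meet the boundary of every
overtwisted disk?
\end{question}

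\subsection{Outline}

Section~\ref{sec:background} fixes conventions, adapts the gluing theorem to
complements of graphs, and produces an admissible link. In
Section~\ref{sec:clasp} we build the clasp move from an explicit disk and an
explicit annulus. Section~\ref{sec:cantor} iterates the move to prove
Theorems~\ref{main} and~\ref{approx} and Corollary~\ref{sphere}.
Theorem~\ref{loose} is proved in Section~\ref{sec:loose}.

\section{Background and Preliminary Results}\label{sec:background}

For Legendrian and transverse knots we refer to \cite{Etnyre05,Geiges08}, and for
convex surfaces to \cite{Giroux91,Honda00}. We write $\xi_\std=\ker(dz-y\,dx)$.
This structure is tight \cite{Bennequin83}, and every tight contact structure on
$\R^3$ is contactomorphic to it \cite{Eliashberg93}. The dilations
\[
D_\lambda(x,y,z)=(\lambda x,\lambda y,\lambda^2 z),\qquad \lambda>0,
\]
preserve $\xi_\std$ and the $x$-axis.

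\subsection{Graphs and Cantor sets}

A \emph{graph} in $M$ is a non-empty finite union of smooth compact arcs that
meet only at endpoints, where their tangent rays are distinct. It is
\emph{Legendrian} if all the arcs are. Graphs need not be connected, and links
are graphs.

Let $Z$ be a graph, possibly with a compact surface attached along its boundary.
An \emph{exterior} of $Z$ is the complement of the interior of a closed regular
neighborhood. It is a deformation retract of $M\setminus Z$. If $Z$ collapses
onto a graph $Z'$, then a regular neighborhood of $Z$ is also one of $Z'$. In
that case the two exteriors are diffeomorphic, and the inclusion
$M\setminus Z\subset M\setminus Z'$ is a homotopy equivalence.

A \emph{Cantor set} is a non-empty, compact, totally disconnected set without
isolated points. It is \emph{tame} if, for each $\delta>0$, it lies in the
interior of a finite disjoint union of smooth closed balls of diameter less than
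$\delta$. By Bing \cite{Bing61b} this agrees with the usual notion. Otherwise it
is \emph{wild}.

\subsection{Universal tightness}

We will use two elementary facts repeatedly.

\begin{lemma}\label{subsets}
Let $(X,\xi)$ be a connected contact $3$-manifold.
\begin{enumerate}
\item If $X$ is universally tight, then so is every connected, $\pi_1$-injective
submanifold of codimension zero.
\item Let $X_0\subset X_1\subset\cdots$ be connected, $\pi_1$-injective
submanifolds of codimension zero whose interiors cover $X$. If every $X_n$ is
universally tight, then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y\subset X$ is connected and $\pi_1$-injective, then each component of its
preimage in the universal cover of $X$ is a universal cover of $Y$. This gives
(1). For (2), an overtwisted disk in the universal cover of $X$ is compact and
connected, so it lies in one component of the preimage of some $X_n$.
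\end{proof}

We extend the terminology of the introduction and call $Z$ \emph{admissible} if
$M\setminus Z$ is connected, irreducible and universally tight. The discussion
above and Lemma~\ref{subsets}(1) give the following.

\begin{corollary}\label{collapse}
If $Z$ collapses onto an admissible graph, then $Z$ is admissible. \qed
\end{corollary}

\subsection{Gluing along convex surfaces}

The dividing set of a convex surface with Legendrian boundary is
\emph{boundary parallel} if each of its components is an arc cutting off a
half-disk that contains no other dividing curve.

\begin{theorem}[Colin \cite{Colin99}; Honda--Kazez--Mati\'c \cite{HKM02}]
\label{gluing}
Let $(E,\xi)$ be a compact, connected, irreducible contact $3$-manifold with
convex boundary. Let $S\subset E$ be a properly embedded, incompressible, convex
surface with non-empty Legendrian boundary. Suppose that the dividing set of $S$
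is boundary parallel and meets every component of $\partial S$. If the result of
cutting $E$ along $S$ is universally tight, then $E$ is universally tight.
\end{theorem}

We say that a surface is \emph{ruled near its boundary} if a collar of the
boundary is foliated by closed Legendrian curves, the boundary components among
them. Here is the form in which we use Theorem~\ref{gluing}.

\begin{lemma}\label{cut}
Let $K\subset M$ be a graph and let $S$ be a compact, connected, oriented convex
surface with $S\cap K=\partial S\neq\emptyset$. Suppose that
\begin{enumerate}
\item $S$ is ruled near its boundary, and its dividing set is boundary parallel
and meets every component of $\partial S$,
\item $K\cup S$ is admissible, and
\item the push-offs of $\Int S$ to its two sides are $\pi_1$-injective in
$M\setminus(K\cup S)$.
\end{enumerate}
Then $K$ is admissible, and $M\setminus(K\cup S)$ is $\pi_1$-injective in
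$M\setminus K$.
\end{lemma}

\begin{proof}
Let $v$ be a contact vector field transverse to $S$. Inside any given
neighborhood of $K$, choose a regular neighborhood $N$ of $K$ such that $N\cap S$
is a thin collar of $\partial S$ bounded by ruling curves. We arrange that, near
each of these curves, $\partial N$ is the annulus swept out by the curve under
the flow of $v$. These annuli are ruled by Legendrian curves of negative
twisting, so they are already in standard form. A $C^\infty$-small perturbation
away from the ruling curves now makes $\partial N$ convex
\cite[Section~3.1]{Honda00}.

Put $E=M\setminus\Int N$ and $S_0=S\cap E$. Then $S_0$ is a properly embedded
convex surface with Legendrian boundary. Since we removed only a thin collar, its
dividing set is boundary parallel and meets every boundary component. Cutting $E$
along $S_0$ gives an exterior $E'$ of $K\cup S$, which is connected, irreducible
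and universally tight by (2).

By (3), the two copies of $S_0$ in $\partial E'$ are $\pi_1$-injective. Hence
$\pi_1(E)$ is an HNN extension of $\pi_1(E')$, and both $\pi_1(E')$ and
$\pi_1(S_0)$ inject into it. This proves the last assertion of the lemma and
shows that $S_0$ is incompressible. Since $E'$ is irreducible, an innermost disk
argument shows that $E$ is irreducible too. Theorem~\ref{gluing} now says that
$E$ is universally tight. As $N$ can be taken arbitrarily small,
Lemma~\ref{subsets}(2) shows that $M\setminus K$ is universally tight.
\end{proof}

\subsection{Bindings of open books}

The starting point of our construction is known; compare
\cite{EtnyreVelaVick10}. We include the short argument.

\begin{lemma}\label{binding}
Every closed contact $3$-manifold contains an admissible Legendrian link.
\end{lemma}

\begin{proof}
By Giroux \cite{Giroux02}, we may assume that $\xi$ is the kernel of the
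Thurston--Winkelnkemper form $\alpha$ of an open book with binding $B$ and
fibration $\phi\colon M\setminus B\to S^1$. Its Reeb field $R$ is tangent to $B$,
and $d\phi(R)$ has a positive lower bound on $M\setminus B$. The Reeb flow
therefore identifies the infinite cyclic cover of $M\setminus B$ with
$P\times\R$, where $P$ is an open page. In these coordinates $\alpha=dt+\beta$,
with $d\beta$ an area form on $P$.

The universal cover of $M\setminus B$ is thus $\widetilde P\times\R\cong\R^3$, so
$M\setminus B$ is irreducible. Every compact subset of this cover lies in
$D\times\R$ for some compact disk $D\subset\widetilde P$. An area preserving
embedding of $D$ in $\R^2$ lifts to a contact embedding of $D\times\R$ in
$(\R^3,\xi_\std)$. So $M\setminus B$ is universally tight.

Choose a Legendrian link $L$ whose positive transverse push-off is transversely
isotopic to $B$ \cite{Etnyre05}. Every tubular neighborhood $N$ of $L$ has such a
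push-off as its core. Transverse isotopies extend to ambient contact isotopies,
so $M\setminus\Int N$ is a deformation retract of a contactomorphic copy of
$M\setminus B$. Hence it is irreducible, and by Lemma~\ref{subsets} the link $L$
is admissible.
\end{proof}

\section{The Clasp Move}\label{sec:clasp}

This section is devoted to the following statement.

\begin{proposition}\label{clasp}
Let $G$ be an admissible Legendrian graph, let $V$ be a neighborhood of an
interior point of an edge of $G$, and let $\delta>0$. There are a closed arc
$a\subset V$ of that edge, containing the given point in its interior, and two
disjoint Legendrian circles $\Lambda_1,\Lambda_2\subset V$ with the following
properties.
\begin{enumerate}
\item The circle $\Lambda_1$ meets $G$ exactly in one endpoint of $a$, and
$\Lambda_2$ meets $G$ exactly in the other.
\item $\length(\Lambda_1)+\length(\Lambda_2)<\delta$.
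\item The set $G^\sharp=(G\setminus\Int a)\cup\Lambda_1\cup\Lambda_2$ is an
admissible Legendrian graph.
\item If a connected submanifold $Y\subset M\setminus(G\cup V)$ is
$\pi_1$-injective in $M\setminus G$, then it is $\pi_1$-injective in
$M\setminus G^\sharp$.
\end{enumerate}
\end{proposition}

We say that $G^\sharp$ is obtained from $G$ by a \emph{clasp move} in $V$. The
proof applies Lemma~\ref{cut} twice. First we add to $G$ a small Legendrian
unknot $u$ that crosses the edge, and cut along a disk bounded by $u$. Then we
cut along an annulus that has core $u$, contains $a$, and is bounded by
$\Lambda_1\cup\Lambda_2$. We construct both surfaces in $(\R^3,\xi_\std)$, with
the $x$-axis $\ell$ playing the role of the edge.

\subsection{The disk}

\begin{lemma}\label{disk}
There is a convex disk $\Delta\subset(\R^3,\xi_\std)$, ruled near its boundary,
such that
\begin{enumerate}
\item $u=\partial\Delta$ has Thurston--Bennequin invariant $-1$,
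\item $\Delta\cap\ell$ is the origin, which is a point of $u$ where $u$ is not
tangent to $\ell$, and
\item the dividing set of $\Delta$ is a single arc.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\frac12\le\lambda\le1$ and $\tau\in\R/2\pi\Z$, set
\[
u_\lambda(\tau)=\bigl(\lambda\cos\tau,\ -3\lambda\sin\tau\cos\tau,\
1+\lambda^2\sin^3\tau\bigr).
\]
Each $u_\lambda$ is Legendrian. Its front is a simple closed curve with two
cusps, so it is an unknot with Thurston--Bennequin invariant $-1$. The fronts are
pairwise disjoint and nested. Moreover,
\[
(dz-y\,dx)(\partial_\lambda u_\lambda)=\lambda\sin\tau\,(2+\cos^2\tau),
\]
and where $\sin\tau=0$ the vectors $\partial_\lambda u_\lambda$ and
$\partial_\tau u_\lambda$ are non-zero multiples of $\partial_x$ and
$\partial_y$. So the curves $u_\lambda$ sweep out a smoothly embedded annulus.
Cap off $u_{1/2}$ by a disk lying over the region enclosed by its front, and
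smooth the result. This gives a disk $\Delta$ bounded by $u=u_1$.

The disk lies in $\{z>0\}$, except for the point $u(-\pi/2)$, which is the
origin. The tangent vector of $u$ there is $(1,3,0)$. This proves (2). A
$C^\infty$-small perturbation away from the boundary makes $\Delta$ convex. Its
dividing set has two endpoints by (1), and has no closed components because
$\xi_\std$ is tight.
\end{proof}

\subsection{The annulus}

Consider $J^1(S^1)$ with coordinates $(q,p,w)\in\R/2\pi\Z\times\R^2$ and contact
form $dw-p\,dq$. It contains the Legendrian circle and the Legendrian line
\[
u_0=\{p=0,\ w=1\},\qquad F=\{q=0,\ w=1\},
\]
which cross at one point.

\begin{lemma}\label{model}
There is a convex annulus $S\subset J^1(S^1)$, ruled near its boundary, such that
\begin{enumerate}
\item $u_0$ is a core of $S$, and the framing it receives from $S$ is its contact
framing,
\item $S\cap F$ is a properly embedded arc in $S$ that joins the two boundary
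components, is transverse to them, and crosses $u_0$ once, and
\item the dividing set of $S$ consists of two boundary parallel arcs, one at each
boundary component.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce coordinates $(\theta,s,t)\in\R/2\pi\Z\times(-\pi,\pi)\times\R$ by
\[
w=e^t\cos s,\qquad p=e^t\sin s,\qquad \theta=q+s.
\]
Then
\[
dw-p\,dq=e^t(\cos s\,dt-\sin s\,d\theta).
\]
So $\partial_t$ is a contact vector field, and every graph $t=h(\theta,s)$ is
convex, with dividing set $\{\cos s=0\}$. In these coordinates
$u_0=\{s=t=0\}$, and $F$ is the graph of $t=-\log\cos s$ over the open arc
\[
m=\{\theta=s,\ |s|<\pi/2\}.
\]
The involution $\iota(\theta,s,t)=(-\theta,-s,t)$ preserves the contact form,
$u_0$ and $F$. We will obtain $S$ as the graph of a function $h$ over an annulus
$A$ in the $(\theta,s)$-cylinder.

\smallskip
\noindent\emph{Step 1: The annulus $A$.}
For small $\mu\ge0$, let $c_\mu$ be the closed curve
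\[
\theta=\tau+\sin\tau\cos\tau+2\mu\sin\tau,\qquad
s=\arccot(\cos\tau+\mu)\in(0,\pi),
\]
where $\tau\in\R/2\pi\Z$. Along $c_0$ we have
\[
\frac{d\theta}{d\tau}=2\cos^2\tau,\qquad
\frac{ds}{d\tau}=\frac{\sin\tau}{1+\cos^2\tau}.
\]
These never vanish together, and $\theta$ is strictly increasing. Thus $c_0$ is a
smooth embedded curve, and it is the graph $s=\sigma(\theta)$ of a continuous,
even, positive function. Let
\[
A=\{|s|\le\sigma(\theta)\},
\]
the annulus bounded by $c_0$ and $\iota(c_0)$. We have $\sigma(\theta)\ge\pi/2$
exactly when $\pi/2\le\theta\le3\pi/2$, and $c_0$ crosses $\{s=\pi/2\}$
transversely. So $A\cap\{\cos s=0\}$ consists of two boundary parallel arcs, one
at each boundary component. This will give (3).

The Jacobian of $(\theta,\cot s)$ with respect to $(\tau,\mu)$ equals
$2\cos^2\tau+2\sin^2\tau=2$ at $\mu=0$, and $s$ decreases with $\mu$ at $\tau=0$.
Hence the curves $c_\mu$, for small $\mu\ge 0$, foliate a collar of $c_0$ in $A$.

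\smallskip
\noindent\emph{Step 2: The arc $A\cap m$.}
The value of $\theta-s$ along $c_0$ is
\[
g(\tau)=\tau+\sin\tau\cos\tau-\arccot(\cos\tau).
\]
As $\tau$ runs over $[0,\pi/2)$, so does $\theta$, and the point
$(\theta,\theta)$ of $m$ lies in $A$ exactly when $g(\tau)\le0$. On $[0,\pi/2]$
the derivative
\[
g'(\tau)=2\cos^2\tau-\frac{\sin\tau}{1+\cos^2\tau}
\]
decreases strictly from $2$ to $-1$, while $g(0)=-\pi/4$ and $g(\pi/2)=0$.
Therefore $g$ has exactly one zero in $[0,\pi/2)$, and this zero is simple. Using
the symmetry $\iota$, we conclude that $A\cap m$ is a single compact arc joining
the two components of $\partial A$ and transverse to them. It crosses $\{s=0\}$
once, transversely.

\smallskip
\noindent\emph{Step 3: The function $h$.}
Along $c_\mu$ we have
\[
\frac{d\theta}{d\tau}=2\cos\tau\,(\cos\tau+\mu)
=\cot s\cdot\frac{d}{d\tau}(2\sin\tau).
\]
So the lift of $c_\mu$ given by $t=2\sin\tau+k$ is a closed Legendrian curve, for
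every constant $k$. For small $\mu$, the curve $c_\mu$ meets $m$ transversely in
one point. Let $k(\mu)$ be the constant for which the lift has $t=-\log\cos s$ at
that point. It depends smoothly on $\mu$.

Define $h=2\sin\tau+k(\mu)$ on the collar of $c_0$, and define $h$ on the collar
of $\iota(c_0)$ by symmetry. Set $h=-\log\cos s$ on $A\cap m$ and $h=0$ on
$\{s=0\}$. These definitions agree where they overlap, and $m$ is transverse to
$\{s=0\}$, so they extend to a smooth function $h$ on $A$.

Let $S$ be the graph of $h$. It is ruled near its boundary, and it satisfies (2)
and (3) by Steps 1 and 2. It contains $u_0$ as a core. Along $u_0$ the vector
field $\partial_t$ is transverse both to $S$ and to the contact planes, so the
two framings in (1) agree.
\end{proof}

We now move this annulus next to the unknot $u$ of Lemma~\ref{disk}.

\begin{corollary}\label{annulus}
There is an annulus $S\subset(\R^3,\xi_\std)$ with all the properties in
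Lemma~\ref{model}, with $u$ and $\ell$ in place of $u_0$ and $F$.
\end{corollary}

\begin{proof}
By the Legendrian neighborhood theorem \cite[Section~2.5]{Geiges08}, there is a
contactomorphism from a neighborhood of $u$ to a neighborhood of $u_0$ that takes
$u$ to $u_0$ and the origin to $u_0\cap F$. Since $\ell$ is not tangent to $u$,
its image near this point has the form
\[
q=\varphi(p),\qquad w=1+\psi(p),
\]
with $\varphi(0)=\psi(0)=0$ and $\psi'=p\varphi'$. The map
\[
(q,p,w)\mapsto(q-\varphi(p),\ p,\ w-\psi(p))
\]
preserves $dw-p\,dq$, fixes $u_0$, and takes this arc into $F$. After shrinking
the neighborhoods, we therefore have a contactomorphism $O\to O_0$ between
neighborhoods of $u$ and $u_0$ that takes $u$ to $u_0$ and $\ell\cap O$ onto
$F\cap O_0$.

The contactomorphism $(q,p,w)\mapsto(q,\eta p,1+\eta(w-1))$ preserves $u_0$ and
$F$, and for small $\eta>0$ it carries the annulus of Lemma~\ref{model} into
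$O_0$. Pull the result back to $O$.
\end{proof}

\subsection{Admissibility of the clasped graph}

\begin{proof}[Proof of Proposition~\ref{clasp}]
Choose a Darboux ball in $V$, centered at the given point, in which $G$ is a
segment of $\ell$. For small $\lambda$, the dilation $D_\lambda$ carries the disk
of Lemma~\ref{disk} and the annulus of Corollary~\ref{annulus} into this ball. We
keep the names $\Delta$, $u$ and $S$ for the images. Set
\[
a=S\cap G,\qquad \Lambda_1\cup\Lambda_2=\partial S.
\]
Then (1) holds, and $G^\sharp$ is a Legendrian graph because $a$ is transverse to
$\partial S$ in $S$. For $\lambda\le1$, the map $D_\lambda$ multiplies Euclidean
lengths by at most $\lambda$, so (2) holds when $\lambda$ is small. The surfaces
$\Delta$ and $S$ intersect each other, but they are used in separate steps.

\smallskip
\noindent\emph{Step 1: The graph $G\cup u$ is admissible.}
We apply Lemma~\ref{cut} to the graph $G\cup u$ and the disk $\Delta$, which
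meets this graph exactly in $u$. Hypothesis (1) comes from Lemma~\ref{disk}. The
set $G\cup\Delta$ collapses onto $G$, so hypothesis (2) follows from
Corollary~\ref{collapse}. Hypothesis (3) is automatic for a disk. We conclude
that $G\cup u$ is admissible and that
\begin{equation}\label{inj1}
\pi_1\bigl(M\setminus(G\cup\Delta)\bigr)\longrightarrow
\pi_1\bigl(M\setminus(G\cup u)\bigr)
\end{equation}
is injective.

\smallskip
\noindent\emph{Step 2: The graph $G^\sharp$ is admissible.}
We apply Lemma~\ref{cut} to $G^\sharp$ and $S$, noting that
$S\cap G^\sharp=\partial S$. Hypothesis (1) comes from Corollary~\ref{annulus}.
The annulus $S$ collapses onto $u\cup a$, so $G^\sharp\cup S=G\cup S$ collapses
onto $G\cup u$. Hypothesis (2) therefore follows from Step 1 and
Corollary~\ref{collapse}.

For hypothesis (3), algebraic intersection with $\Delta$ defines a homomorphism
$\pi_1(M\setminus u)\to\Z$. The framing of $u$ given by $S$ is the contact
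framing, and $u$ has Thurston--Bennequin invariant $-1$. So this homomorphism
takes the value $\pm1$ on the push-off of $u$ to either side of $S$. Both
push-offs thus have infinite order in $\pi_1(M\setminus u)$, and hence in
$\pi_1(M\setminus(G\cup S))$. As $u$ generates $\pi_1(S)$, hypothesis (3) holds.

We conclude that $G^\sharp$ is admissible, which is assertion (3), and that
\begin{equation}\label{inj2}
\pi_1\bigl(M\setminus(G\cup S)\bigr)\longrightarrow\pi_1(M\setminus G^\sharp)
\end{equation}
is injective.

\smallskip
\noindent\emph{Step 3: Fundamental groups.}
Let $Y$ be as in (4). It is disjoint from $\Delta$ and from $S$. Since $Y$ is
$\pi_1$-injective in $M\setminus G$, it is $\pi_1$-injective in the subset
$M\setminus(G\cup\Delta)$. By \eqref{inj1} it is then $\pi_1$-injective in
$M\setminus(G\cup u)$, and hence in the subset $M\setminus(G\cup S)$. By
\eqref{inj2} it is $\pi_1$-injective in $M\setminus G^\sharp$.
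\end{proof}

\section{Cantor Sets with Tight Complement}\label{sec:cantor}

We now iterate the clasp move. Fix an admissible Legendrian graph $G$ and a
number $\epsilon>0$, and put $\delta_n=2^{-n-1}\epsilon$. Let $G_0=G$, and let
$U_0$ be a closed regular neighborhood of $G$ lying within distance $\epsilon/2$
of $G$.

\begin{lemma}\label{sequence}
There are admissible Legendrian graphs $G_n$, with closed regular neighborhoods
$U_n$ and exteriors $X_n=M\setminus\Int U_n$, such that the following hold for
all $n\ge1$.
\begin{enumerate}
\item $U_n\subset\Int U_{n-1}$, and each component of $U_{n-1}$ contains at least
two components of $U_n$.
\item Each component of $U_n$ has diameter less than $\delta_n$, and each point
of $G_{n-1}$ is within $\delta_n$ of $G_n$.
\item $\length(G_n)<\length(G_{n-1})+\delta_n$.
\item $U_n$ is covered by finitely many sets of diameter less than $\delta_n$,
whose diameters sum to less than $\length(G_n)+\delta_n$.
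\item $X_{n-1}$ is $\pi_1$-injective in $X_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $G_{n-1}$ and $U_{n-1}$ have been constructed. Choose a finite set $P$ of
interior points of edges of $G_{n-1}$, with at least two on each edge, such that
every component of $G_{n-1}\setminus P$ has diameter less than $\delta_n/4$.
Surround the points of $P$ by disjoint balls in $\Int U_{n-1}$ of diameter less
than $\delta_n/4$. Using Proposition~\ref{clasp}, perform a clasp move in each of
these balls in turn, adding less than $\delta_n$ to the length in total. The
result $G_n$ is admissible and satisfies (3).

A component of $G_n$ is obtained from a component of $G_{n-1}\setminus P$ by
shortening its ends and attaching a circle to each end, all inside the chosen
balls. So it has diameter less than $3\delta_n/4$, and each component of
$U_{n-1}$ contains at least two components of $G_n$. Thus (1) and (2) hold for
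every sufficiently thin regular neighborhood $U_n$ of $G_n$.

For (4), divide $G_n$ into finitely many arcs of length less than $\delta_n/2$.
The $\rho$-neighborhood of an arc has diameter at most the length of the arc plus
$2\rho$. For small $\rho$ these neighborhoods satisfy the required bounds, and we
take $U_n$ inside their union.

Finally, $X_{n-1}$ is $\pi_1$-injective in $M\setminus G_{n-1}$ and is disjoint
from all the balls. Repeated use of Proposition~\ref{clasp}(4) shows that it is
$\pi_1$-injective in $M\setminus G_n$, and hence in the subset $X_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $C=\bigcap_n U_n$. By Lemma~\ref{sequence}(1), $C$ is compact and has at
least two points in each component of each $U_n$. By Lemma~\ref{sequence}(2), the
diameters of these components tend to zero. So $C$ is totally disconnected and
has no isolated points; that is, it is a Cantor set.

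Every point of $C$ lies in $U_0$, so within $\epsilon/2$ of $G$. Every point of
$G$ is within $\delta_1$ of a component of $U_1$, so within
$2\delta_1=\epsilon/2$ of $C$. This proves (1). By Lemma~\ref{sequence}(3)
and~(4),
\[
\HH(C)\le\liminf_{n\to\infty}\bigl(\length(G_n)+\delta_n\bigr)
\le\length(G)+\epsilon/2,
\]
which proves (2).

It remains to prove (3). The interiors of the $X_n$ cover $M\setminus C$, so
$\pi_1(M\setminus C)$ is the direct limit of the groups $\pi_1(X_n)$. By
Lemma~\ref{sequence}(5), each $X_n$ is $\pi_1$-injective in $M\setminus C$. Each
$X_n$ is universally tight because $G_n$ is admissible. So $M\setminus C$ is
universally tight by Lemma~\ref{subsets}(2).

Let $W$ be the universal cover of $M\setminus C$, with a base point over
$\Int X_0$. Let $W_n$ be the component of the preimage of $\Int X_n$ that
contains the base point. Then $W_n$ is the universal cover of $\Int X_n$. The
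manifold $X_n$ is compact, orientable and irreducible with non-empty boundary, so
$W_n$ is homeomorphic to $\R^3$ by Waldhausen \cite[Theorem~8.1]{Waldhausen68}.
Every path in $W$ starting at the base point lies in some $W_n$, so $W$ is the
increasing union of the $W_n$. An increasing union of open $3$-cells is an open
$3$-cell \cite{Brown61}. Hence $W$ is homeomorphic, and therefore diffeomorphic,
to $\R^3$. Its contact structure is tight, so it is contactomorphic to
$(\R^3,\xi_\std)$ by \cite{Eliashberg93}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{approx} to the link given by Lemma~\ref{binding}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sphere}]
By Gray's theorem there are only countably many contact structures on $S^3$ up to
isotopy. Let $\xi_1,\xi_2,\dots$ represent them all, and let $C_i$ be a Cantor
set given by Theorem~\ref{main} for $\xi_i$. Choose disjoint closed balls $B_i$
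converging to a point $x$ outside all of them, and diffeomorphisms $f_i$ isotopic
to the identity with $f_i(C_i)\subset B_i$. Then
\[
C=\{x\}\cup\bigcup_i f_i(C_i)
\]
is a Cantor set. The structure $(f_i)_*\xi_i$ is isotopic to $\xi_i$ and is tight
on $S^3\setminus f_i(C_i)$, which contains $S^3\setminus C$.
\end{proof}

\section{Loose Sets}\label{sec:loose}

Short sets are avoided by moving an overtwisted disk, and tame Cantor sets are
avoided by moving the set.

\begin{proof}[Proof of Theorem~\ref{loose}]
For (1), give $\R^3$ the contact form $\cos r\,dz+r\sin r\,d\vartheta$, in
cylindrical coordinates. Since $M$ is overtwisted, for some $\eta>0$ it contains
a contact embedded copy of
\[
Q=\{r\le\pi+\eta,\ |z|\le\eta\};
\]
see \cite{Eliashberg89,Geiges08}. Each slice $\{r\le\pi,\ z=z_0\}$ is an
overtwisted disk. The coordinate $z$ on $Q$ extends to a smooth function on $M$,
so it is $L$-Lipschitz for some $L>0$. If $C$ is non-loose, then it meets every
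slice, and so $z(C\cap Q)=[-\eta,\eta]$. This gives $2\eta\le L\,\HH(C)$, and we
may take $c=2\eta/L$.

For (2), let $D$ be an overtwisted disk and let $C$ be a tame Cantor set. Cover
$C$ by the interiors $O_1,\dots,O_k$ of disjoint smooth closed balls, each small
enough to lie in a Darboux chart. Each $C\cap O_j$ is compact. Each $O_j$ is
tight and diffeomorphic to $\R^3$, so it is contactomorphic to $(\R^3,\xi_\std)$
by \cite{Eliashberg93}. The contactomorphisms of $\R^3$ act transitively, so we
may assume that the origin corresponds to a point of $O_j\setminus D$.

For small $\lambda$, the dilation $D_\lambda$ carries $C\cap O_j$ into a
neighborhood of the origin that misses $D$. Cutting off the contact Hamiltonian
of the dilation flow gives a contactomorphism with compact support in $O_j$ that
agrees with $D_\lambda$ on $C\cap O_j$. Together these maps define a
contactomorphism $f$ of $M$ with $f(C)\cap D=\emptyset$. Then $f^{-1}(D)$ is an
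overtwisted disk in $M\setminus C$.
\end{proof}

\end{document}
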